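# A short proof of the Kusakabe–Ohsawa interpolation theorem, with the sharp twist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kusakabe and Ohsawa proved a jet interpolation theorem for $K_X\otimes L\otimes\pi^*\mathcal O(m)$ on nonsingular locally Stein Riemann domains over weakly pseudoconvex spaces, assuming $m\ge p(n+k)+1$. We give a simpler proof. We solve the $\bar\partial$-equation for one fibre at a time, with an explicit smooth weight, and combine the solutions by a geometric series. The proof works for $m\ge n+p(k+1)$, which is optimal for all $n$, $p$ and $k$.

## 1. Introduction

Complex spaces are reduced, Hausdorff and second countable. A function on a complex space is smooth, or plurisubharmonic (psh), if it is locally the restriction of such a function under a local embedding. As in [KO], we fix:

- a complex space $Y$ of pure dimension $n\ge1$ with a smooth psh exhaustion function $\varphi_0$;
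- an injective holomorphic map $\iota\colon Y\to\mathbb P^N$ that is an embedding near each point, but not necessarily a homeomorphism onto its image;
- a connected complex $n$-manifold $X$ and a holomorphic map $\pi\colon X\to Y$ with discrete fibres that is *locally Stein*, meaning that every point of $Y$ has an open neighbourhood with Stein preimage;
- a holomorphic line bundle $L$ on $X$ with a smooth hermitian metric of semipositive curvature.

Put
$$E_m=K_X\otimes L\otimes(\iota\circ\pi)^*\mathcal O_{\mathbb P^N}(m).$$
A set $S\subset X$ is *finite over $Y$* if $S\cap\pi^{-1}(B)$ is finite for every compact $B\subset Y$. Two points of $Y$ are *indistinguishable* if every smooth psh function on $Y$ takes the same value at them. We write $j^k_xs$ for the $k$-jet of a section $s$ at $x$.

**Theorem.** *Let $k\ge0$, $p\ge1$ and $m\ge n+p(k+1)$ be integers. Let $S\subset X$ be a closed discrete set, finite over $Y$, such that each class of indistinguishable points contains at most $p$ points of $\pi(S)$. For each $x\in S$ let $a_x$ be a $k$-jet at $x$ of a section of $E_m$. Then there is $s\in H^0(X,E_m)$ with*
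$$j^k_xs=a_x\quad(x\in S),\qquad j^k_zs=0\quad\bigl(z\in\pi^{-1}(\pi(S))\setminus S\bigr).$$

### Previous results

Kusakabe and Ohsawa [KO, Theorem 1.1] proved this statement for $m\ge p(n+k)+1$ and showed that their bound is sharp when $p=1$. Theirs is the only proof I know of. Earlier results on adjoint bundles, such as Takayama's [T], require the manifold itself to be weakly pseudoconvex, which is not assumed of $X$.

The proof in [KO] solves one $\bar\partial$-equation for all fibres at once, so it needs one weight with poles along all of $\pi(S)$. The poles are cut off by functions of an exhaustion. The resulting negative terms in the Levi form are estimated and then absorbed by a convex function, which must meet infinitely many conditions on its values and first two derivatives. These estimates are made uniform in a parameter that regularizes the poles, and the parameter is removed by a diagonal weak limit.

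### What is new

The proof below needs none of these steps. It rests on three observations.

1. **The poles need not be glued.** The classical extension operator from one fibre has a norm bound that is independent of the psh weight. Weights of the form $\lambda_j(\varphi-c_j)$, with large slopes $\lambda_j$, then turn the interpolation problem into a linear equation $(I+R)f=g$ with $\|R\|\le\frac12$.
2. **The pole need not be regularized.** We delete the fibre from the Stein manifold on which we solve the equation.
3. **Indistinguishable points can be separated by multiplying by linear forms.** Hence each weight has only one pole on $Y$.

The third observation also improves the theorem. Since
$$p(n+k)+1-\bigl(n+p(k+1)\bigr)=(p-1)(n-1),$$
our statement contains [KO, Theorem 1.1] and is strictly stronger when $n,p\ge2$. Section 5 shows that the new bound is optimal.

### Credit

Two ideas come from [KO]: working on a dense unramified Stein open subset of $X$, and separating points by the level sets of an exhaustion. Both are proved here in the form needed, and no result of [KO] is assumed. The one-fibre argument is the usual Hörmander–Bombieri construction [H, B]. Multiplying sections to handle several points is standard in the theory of jet ampleness [BS]. Correcting approximate interpolation by iteration is standard for Bergman spaces; see, for example, [R].

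## 2. Notation and classical tools

Let $\omega=i\partial\bar\partial\log|Z|^2$ be the curvature form of the Fubini–Study metric on $\mathcal O_{\mathbb P^N}(1)$. Objects on $\mathbb P^N$ or $Y$ are pulled back to $X$ without change of notation.

If $f$ is an $(n,0)$-form with values in a hermitian line bundle, then $|f|^2$ denotes the measure $i^{n^2}f\wedge\bar f$, contracted with the bundle metric. It involves no metric on the manifold. This applies in particular to sections of $E_m$.

We use four classical facts, all of which are also used in [KO].

**(A)** A complex space with a smooth strictly psh exhaustion function is Stein (Narasimhan [N]). Holomorphic functions on a closed analytic subset of a Stein space extend to the whole space (Cartan's Theorem B).

**(B)** If $M$ is a Stein manifold and $M'\to M$ is a locally Stein local biholomorphism, then $M'$ is Stein (Docquier–Grauert [DG]). In particular, the complement of a hypersurface in a Stein manifold is Stein.

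**(C)** (Hörmander's estimate, in the form [D, VIII, Theorems 6.1 and 6.5].) Let $M$ be a Stein $n$-manifold with a Kähler form $\omega$, not necessarily complete. Let $\Lambda$ be a holomorphic line bundle with a smooth hermitian metric, and let $\psi$ be a smooth real function with $i\Theta_\Lambda+i\partial\bar\partial\psi\ge\omega$. If $v$ is a $\bar\partial$-closed $\Lambda$-valued $(n,1)$-form, then $\bar\partial w=v$ has a solution with
$$\int_M|w|^2e^{-\psi}\le\int_M|v|^2_\omega\, e^{-\psi}\,dV_\omega,$$
provided the right side is finite. When $v=\beta\wedge f$, with $\beta$ of type $(0,1)$ and $f$ of type $(n,0)$, we have $|v|_\omega^2\,dV_\omega=|\beta|^2_\omega|f|^2$.

**(D)** A locally square integrable function on a complex manifold that is holomorphic off a nowhere dense analytic subset extends holomorphically across that subset [D, VIII, Lemma 7.3].

From now on, a *weight* is a continuous function $u\colon Y\to\mathbb R$ that is smooth and psh on $Y_{\rm reg}$. For $U\subset Y$ put
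$$\|f\|^2_{U,u}=\int_{\pi^{-1}(U)}|f|^2e^{-u}.$$
For open $U\Subset Y$, let $\mathcal H_m(U)$ be the Hilbert space of holomorphic sections of $E_m$ on $\pi^{-1}(U)$ with $\|f\|_{U,0}<\infty$. Each $\|\cdot\|_{U,u}$ is an equivalent norm on this space.

We say that $f\equiv g$ *over* $G\subset Y$ if $f$ and $g$ have the same $k$-jet at every point of $\pi^{-1}(G)$.

## 3. Extension from finitely many fibres

**Lemma 1.** *For every $y\in Y$ there is a Stein open set $X^0\subset X\setminus\pi^{-1}(y)$ on which $\pi$ is a local biholomorphism into $Y_{\rm reg}$. It is obtained from $X$ by successively removing three nowhere dense analytic subsets.*

*Proof.* The analytic set $\Sigma=Y_{\rm sing}\cup\{y\}$ has dimension less than $n$. Since $\pi$ has discrete fibres, there is a point $b\in\pi(X)\setminus\Sigma$. Choose an affine chart $\mathbb C^N\subset\mathbb P^N$ containing $\iota(b)$. Then $Y'=\iota^{-1}(\mathbb C^N)$ has the strictly psh exhaustion function $\varphi_0+|\iota|^2$.

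By (A), $Y'$ is Stein, and there is $\gamma\in\mathcal O(Y')$ with $\gamma(b)=1$ and $\gamma=0$ on $\Sigma\cap Y'$. Thus $Y^0=\{\gamma\ne0\}$ is a Stein manifold. Let $X^0\subset\pi^{-1}(Y^0)$ be the set where the Jacobian determinant of $\pi$ does not vanish. It is nonempty by the rank theorem, since the fibres are discrete. So each inclusion in
$$X\supset\pi^{-1}(Y')\supset\pi^{-1}(Y^0)\supset X^0$$
removes a proper analytic subset from a connected manifold.

If $V$ is a small ball about a point of $Y^0$, then $\pi^{-1}(V)$ is Stein, and hence so is $\pi^{-1}(V)\cap X^0$, by (B). Applying (B) to $X^0\to Y^0$ shows that $X^0$ is Stein. ∎

The essential point of the next lemma is that $C$ does not depend on $u$.

**Lemma 2.** *Let $m\ge n+p(k+1)$. Let $G\subset Y$ have at most $p$ points, and let $U\Subset Y$ be an open neighbourhood of $G$. There is a constant $C\ge1$ such that for every weight $u$ there is a linear map $T\colon\mathcal H_m(U)\to H^0(X,E_m)$ with*
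$$Tf\equiv f\ \text{ over }G,\qquad \|Tf\|_{Y,u}\le C\,\|f\|_{U,u}.$$

*Proof.* **The case $G=\{y\}$, $m=n+k+1$.** Choose unitary coordinates with $\iota(y)=[1:0:\dots:0]$, and put
$$\rho=\frac{|Z_1|^2+\dots+|Z_N|^2}{|Z_0|^2+\dots+|Z_N|^2}\le1 .$$
Away from $\iota(y)$ we have $i\partial\bar\partial\log\rho\ge-\omega$.

Since $\iota$ is injective, the compact set $\iota(\partial U)$ misses $\iota(y)$. Choose a smooth function $\chi\colon\mathbb P^N\to[0,1]$ equal to $1$ near $\iota(y)$ and to $0$ near $\iota(\partial U)$. Then
$$C_0=\sup_{\mathbb P^N\setminus\{\iota(y)\}}|\bar\partial\chi|^2_\omega\,\rho^{-(n+k)}<\infty .$$
For $f\in\mathcal H_m(U)$, let $h=\chi f$ on $\pi^{-1}(U)$ and $h=0$ elsewhere. This is a smooth section of $E_m$ on $X$.

Take $X^0$ from Lemma 1. There $\iota\circ\pi$ is an immersion, so $\omega$ pulls back to a Kähler form, and pulling back does not increase $|\bar\partial\chi|_\omega$. The function $\psi=u+(n+k)\log\rho$ is smooth on $X^0$, and
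$$i\Theta_L+m\,\omega+i\partial\bar\partial\psi\ge(m-n-k)\,\omega=\omega .$$
By (C), the equation $\bar\partial w=\bar\partial h$ has a solution on $X^0$ with
$$\int_{X^0}|w|^2\rho^{-(n+k)}e^{-u}\le C_0\|f\|^2_{U,u}.\tag{1}$$
Take the solution that minimizes the left side. It is the unique solution orthogonal to the holomorphic sections in this weighted $L^2$ space, so it depends linearly on $f$.

Since $\rho\le1$, estimate (1) gives
$$\|h-w\|_{Y,u}\le\bigl(1+\sqrt{C_0}\bigr)\|f\|_{U,u}.$$
Thus $h-w$ is holomorphic on $X^0$ and locally square integrable on $X$. By (D), it extends to a section $Tf\in H^0(X,E_m)$ with the required bound.

Let $x\in\pi^{-1}(y)$, and take coordinates $\zeta$ centred at $x$. Near $x$, the section $w=f-Tf$ is holomorphic and $\rho=O(|\zeta|^2)$. If $w$ has finite vanishing order $d$ at $x$, then (1), in polar coordinates, shows that $r^{2d-2(n+k)}r^{2n-1}$ is integrable near $r=0$. Hence $d>k$, and so $Tf\equiv f$ over $\{y\}$.

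**The general case.** We have $m-(n+k+1)\ge(p-1)(k+1)$. So for each $y\in G$ there is a product $P_y$ of $m-(n+k+1)$ linear forms that is nonzero at $\iota(y)$ and vanishes to order at least $k+1$ at the other points of $\iota(G)$.

The Fubini–Study norm of $P_y$ is bounded on $\mathbb P^N$, and it is bounded away from zero on some open neighbourhood $U_y\subset U$ of $y$. Let $T_y$ be the operator of the first case for $y$, $U_y$ and $u$. Then
$$Tf=\sum_{y\in G}P_y\,T_y(f/P_y)$$
satisfies the estimate with a constant independent of $u$. Over $\{y\}$, the term indexed by $y$ is $\equiv f$ and the other terms are $\equiv0$. ∎

## 4. Proof of the Theorem

We may assume that $S\ne\emptyset$. The set $D=\pi(S)$ meets each compact subset of $Y$ in a finite set, so it is countable.

**Step 1: ordering the points.** The weights $u\ge\varphi_0$ form a nonempty closed subset $\mathcal P$ of the Fréchet space $C^0(Y)\cap C^\infty(Y_{\rm reg})$. Suppose that a smooth psh function $v$ separates $y,y'\in D$. Then $\{u\in\mathcal P:u(y)\ne u(y')\}$ is open in $\mathcal P$. It is also dense, since we may add $\varepsilon e^v$ to $u$ for any $\varepsilon>0$. By Baire's theorem, some $\varphi\in\mathcal P$ separates all distinguishable pairs in $D$.

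Since $\varphi\ge\varphi_0$, the function $\varphi$ is an exhaustion. Its values on $D$ therefore form a sequence $t_1<t_2<\cdots$ that is finite or tends to $\infty$. Each set $G_j=D\cap\{\varphi=t_j\}$ lies in one class, so it has at most $p$ points. Choose numbers $c_j$ with $c_j<t_j<c_{j+1}$.

**Step 2: local solutions.** The set $S_j=S\cap\pi^{-1}(G_j)$ is finite. For each $x\in S_j$ choose a small coordinate ball $W_x\Subset X$ about $x$ with $\overline{W_x}\cap\pi^{-1}(G_j)=\{x\}$, and a holomorphic section $\alpha_x$ of $E_m$ near $\overline{W_x}$ with $j^k_x\alpha_x=a_x$.

The compact sets $\pi(\partial W_x)$, $x\in S_j$, miss $G_j$. Choose an open set $U_j$ that misses them too and satisfies
$$G_j\subset U_j\Subset\{c_j<\varphi<c_{j+1}\}.$$
The indicator functions $\mathbf 1_{W_x}$ are locally constant on $\pi^{-1}(U_j)$, so
$$g_j=\sum_{x\in S_j}\mathbf 1_{W_x}\alpha_x\in\mathcal H_m(U_j).$$
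This section has jet $a_x$ at each $x\in S_j$, and jet $0$ at the other points of $\pi^{-1}(G_j)$. It therefore suffices to find $s\in H^0(X,E_m)$ with $s\equiv g_j$ over $G_j$ for every $j$.

**Step 3: choosing the slopes.** Let $C_j$ be the constant of Lemma 2 for $G_j$ and $U_j$, and define $A_j$ by $C_je^{-A_j/2}=3^{-j}$. Put
$$u_j=\lambda_j(\varphi-c_j),\qquad Q_j=\{\varphi\le c_j-1\}\cup\overline{U_1}\cup\dots\cup\overline{U_{j-1}},$$
and write $\|\cdot\|_j=\|\cdot\|_{U_j,u_j}$. As $\lambda_j\to\infty$, the weight $u_j$ tends uniformly to $-\infty$ on $Q_j$ and to $+\infty$ on $U_j$. So we can choose $\lambda_1,\lambda_2,\ldots>0$ in turn such that

- (a) $u_j\le-A_j$ on $Q_j$;
- (b) on $U_j$ we have $u_j\ge0$, and $u_j\ge u_i+A_i$ for all $i<j$;
- (c) $\|g_j\|_j\le1$.

It follows that
$$u_i\ge u_j+A_j\quad\text{on }U_i\qquad\text{whenever }i\ne j.\tag{2}$$
For $i>j$ this is (b). For $i<j$ we have $u_i\ge0\ge u_j+A_j$ on $U_i\subset Q_j$.

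Let $T_j$ be the operator of Lemma 2 for $G_j$, $U_j$ and the weight $u_j$. By (2) and (a), every $f\in\mathcal H_m(U_j)$ satisfies
$$\|T_jf\|_i\le3^{-j}\|f\|_j\quad(i\ne j),\qquad\qquad\|T_jf\|_{Q_j,0}\le3^{-j}\|f\|_j,\tag{3}$$
because both left sides are at most $e^{-A_j/2}\|T_jf\|_{Y,u_j}$.

**Step 4: summing.** Consider the Banach space of sequences $f=(f_j)$ with $f_j\in\mathcal H_m(U_j)$ and finite norm $\sup_j\|f_j\|_j$. By (c), it contains $g=(g_j)$. By the first estimate in (3), the operator
$$(Rf)_i=\sum_{j\ne i}(T_jf_j)\big|_{\pi^{-1}(U_i)}$$
has norm at most $\sum_{j\ge1}3^{-j}=\frac12$. Hence $f=\sum_{\nu\ge0}(-R)^\nu g$ solves $f+Rf=g$. Put
$$s=\sum_jT_jf_j .$$
If this sum is infinite, then $c_j\to\infty$, so each compact subset of $Y$ lies in $Q_j$ for all large $j$. By the second estimate in (3), the series converges in $L^2_{\rm loc}(X)$, and hence locally uniformly. Thus $s\in H^0(X,E_m)$. Over each $G_i$,
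$$s=T_if_i+(Rf)_i\equiv f_i+(Rf)_i=g_i .$$
This proves the Theorem. ∎

## 5. Sharpness and two remarks

**The bound is optimal for all $n$, $p$ and $k$.** Let $X=Y=\mathbb P^n$, let $\pi$ and $\iota$ be the identity, and let $L$ be trivial. Then $E_m=\mathcal O(m-n-1)$. Let $S$ consist of $p$ points on a line. If the conclusion of the Theorem holds, then the sections of $\mathcal O(m-n-1)$ on that line realize arbitrary $k$-jets at these points. The sections form a space of dimension $\max(m-n,0)$, and the jets form a space of dimension $p(k+1)$. Hence $m\ge n+p(k+1)$.

**The refined form in [KO].** Theorem 3.2 of [KO] assumes local Steinness only over $Y_{\rm reg}\setminus\iota^{-1}(H)$, where $H$ is a hyperplane such that $\iota^{-1}(H)$ contains no irreducible component of $Y$. Our proof covers this case as well. In Lemma 1, choose $b\in\pi(X)\setminus(\Sigma\cup\iota^{-1}(H))$ and take $\mathbb P^N\setminus H$ as the affine chart. Local Steinness is used only over $Y^0$.

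**Data on infinite fibres.** Steps 3 and 4 use only that $g_j\in\mathcal H_m(U_j)$. So one may prescribe, for each $y\in D$, any square integrable holomorphic section $g_y$ of $E_m$ on the preimage of a neighbourhood of $y$. Taking $U_j$ to be a disjoint union of small neighbourhoods of the points of $G_j$, we obtain a global section with the same $k$-jets as $g_y$ along the whole fibre $\pi^{-1}(y)$, for every $y\in D$.
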